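\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The propagator of the attractive delta-Bose gas\\ by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Prolhac and Spohn for the propagator of the attractive $\delta$-Bose gas on the line, and hence of the completeness of the Bethe ansatz. No residue is computed. The spectral weight of the repulsive gas is a Cauchy determinant. After Fourier transformation, its continuation in the coupling replaces one orthant by its complement for each cycle in the determinant. Inclusion--exclusion then produces the bound states together with their weights.
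\end{abstract}


\section{Introduction}
\label{sec:intro}
The $\delta$-Bose gas consists of $n$ bosons on the line, at positions $x=(x_1,\ldots,x_n)$, with Hamiltonian
\begin{equation}
H_\kappa=-\sum_{j=1}^n\frac{\partial^2}{\partial x_j^2}-2\kappa\sum_{j<k}\delta(x_j-x_k)\;.
\end{equation}
For repulsive interaction, $\kappa<0$, its Bethe eigenfunctions have real momenta \cite{LL}. For $\kappa>0$ the particles can bind \cite{McG}, and the momenta of a bound cluster form a \emph{string}, an arithmetic progression with step $\rmi\kappa$. The expansion of $\rme^{-tH_\kappa}$ over strings underlies the replica approach to the Kardar--Parisi--Zhang equation \cite{Kar,CLR,Dot}. Prolhac and Spohn \cite{PS} established this expansion by continuing in $\kappa$ the formula of Tracy and Widom \cite{TW} for the repulsive propagator. We keep their strategy and show that the continuation can be done in closed form.

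A symmetric wave function is determined by its values on $\Lambda=\{x\in\R^n\,|\,x_1\leq\ldots\leq x_n\}$. We therefore regard $H_\kappa$ as minus the Laplacian on $L^2(\Lambda)$, subject to
\begin{equation}
\label{bc}
\Big(\frac{\partial}{\partial x_{j+1}}-\frac{\partial}{\partial x_j}+\kappa\Big)f=0\qquad\text{on the face }x_j=x_{j+1}\;.
\end{equation}
Its quadratic form is given in Appendix \ref{app:analytic}. Following the normalization of \cite{PS}, the propagator $\langle x|\rme^{-tH_\kappa}|y\rangle$ is $1/n!$ times the continuous integral kernel of $\rme^{-tH_\kappa}$ on $L^2(\Lambda)$. Unless stated otherwise, $t>0$ and $x,y\in\Lambda$.

Completeness for $\kappa>0$ was proved by Oxford \cite{Ox} with functional analytic tools, and by Heckman and Opdam \cite{HO} with contour shifts and graded Hecke algebras. In \cite{PS} the contours are moved one at a time. The residues are indexed by forests, and an induction shows that the trees with branches cancel. The most streamlined proof we know is the expansion of nested contour integrals in \cite[Proposition 3.2.1]{BC}, \cite[Section 7]{BCPS} and \cite{BBC}. There one identifies the residual subspaces which contribute, brings them to a canonical form, checks that the remaining permutations give zero, and evaluates an iterated residue as a determinant. For the parallel problem of Eisenstein series, Kazhdan and Okounkov \cite{KO} avoid residues by means of equivariant topology.

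The argument below needs no induction and crosses no pole. For $\kappa<0$ the propagator is the integral of a symmetric entire function against a Cauchy determinant. In Fourier variables, each cycle in the determinant gives an integral over an orthant, and along the diagonal of this orthant the integrand is a pure exponential. The whole continuation thus reduces to the fact that $-\int_m^\infty\rme^{\kappa\theta}\rmd\theta$ for $\kappa<0$ and $\int_{-\infty}^m\rme^{\kappa\theta}\rmd\theta$ for $\kappa>0$ are the same analytic function. The orthant turns into its complement. Inclusion--exclusion on the complement cuts the cycle into arcs, and these arcs are the strings.

Several ingredients are borrowed. The cycle expansion of a Cauchy determinant was applied to contour integrals by Moore, Nekrasov and Shatashvili \cite{MNS}; see \cite{MY,Bou} for related cluster expansions. Integrating a cyclic integral along the diagonal, which produces an extremum of the remaining variables, is a device of Kac \cite{Kac}. The identity in Proposition \ref{prop:strings} is a form of the known residue expansion for symmetric test functions, and its $q$-deformed counterpart appears in \cite[Section 1.1]{BCPS}. Our contribution is its proof by complementation and inclusion--exclusion, which we have not seen elsewhere.

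Section \ref{sec:rep} puts the repulsive propagator in symmetric form. The two theorems of \cite{PS} are stated in Section \ref{sec:att} and proved in Section \ref{sec:cont}, and Section \ref{sec:zero} specializes to $x=y=0$. Appendix \ref{app:analytic} deduces analyticity in $\kappa$ from Kato's theorem on sectorial forms. Appendix \ref{app:TW} contains a proof of the repulsive formula, so that no earlier result on the Bose gas has to be assumed.


\section{Repulsive interaction \texorpdfstring{($\kappa<0$)}{(kappa<0)}}
\label{sec:rep}
For a permutation $\sigma\in S_n$ we write $(\sigma x)_a=x_{\sigma^{-1}(a)}$. The product $\xi\cdot x=\sum_a\xi_ax_a$ is bilinear, also for complex vectors. Set
\begin{equation}
\cS(k)=\frac{k+\rmi\kappa}{k-\rmi\kappa}\;,\qquad
\cS_\sigma(q)=\prod_{\substack{a<b\\ \sigma^{-1}(a)>\sigma^{-1}(b)}}\cS(q_a-q_b)\;.
\end{equation}
The formula of Tracy and Widom \cite{TW} reads
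\begin{equation}
\label{TW}
\langle x|\rme^{-tH_\kappa}|y\rangle=\frac1{n!}\sum_{\sigma\in S_n}\int_{\R^n}\frac{\rmd q}{(2\pi)^n}\,\cS_\sigma(q)\,\rme^{\rmi q\cdot(\sigma x-y)-t\,q\cdot q}\;,\qquad\kappa<0\;.
\end{equation}

Let $\Phi_\kappa(x;\xi)$ be the average of $\rme^{\rmi\xi\cdot x}\prod_{a<b}(\xi_a-\xi_b-\rmi\kappa)/(\xi_a-\xi_b)$ over all permutations of $\xi\in\C^n$. Explicitly,
\begin{equation}
\label{Phi}
\Phi_\kappa(x;\xi)=\frac1{n!}\sum_{\sigma\in S_n}\rme^{\rmi\xi\cdot\sigma x}\prod_{a<b}\frac{\xi_a-\xi_b+\rmi\kappa\sign(\sigma^{-1}(a)-\sigma^{-1}(b))}{\xi_a-\xi_b}\;.
\end{equation}
This is the usual Bethe wave function. It is symmetric in $\xi$ and polynomial in $\kappa$.

\begin{lemma}
\label{lem:Phi}
$\Phi_\kappa(x;\xi)$ is entire in $(\kappa,x,\xi)$. It is bounded on each tube $|\mathrm{Im}\,\xi|\leq R$, locally uniformly in $\kappa\in\C$ and $x\in\R^n$.
\end{lemma}
\begin{proof}
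The product of $\Phi_\kappa$ with $\prod_{a<b}(\xi_a-\xi_b)$ is entire and antisymmetric in $\xi$, hence divisible by every $\xi_a-\xi_b$. For the bound, let $e=(1,2,\ldots,n)$ and $L=n(n-1)/2$. There are at most $L$ points $z\in\C$ at which two components of $\xi+ze$ coincide. One of the circles $|z|=1,3,\ldots,2L+1$ has distance at least $1$ from all of them. On this circle all denominators in $\Phi_\kappa(x;\xi+ze)$ have modulus at least $1$, so each term of (\ref{Phi}) obeys a bound of the required kind. The maximum principle carries the bound to $z=0$.
\end{proof}

We define
\begin{equation}
\label{WG}
W_\kappa(q)=\prod_{a<b}\frac{(q_a-q_b)^2}{(q_a-q_b)^2+\kappa^2}\;,\qquad
G_\kappa(\xi)=\Phi_\kappa(x;\xi)\,\Phi_\kappa(y;-\xi)\,\rme^{-t\,\xi\cdot\xi}\;.
\end{equation}
By (\ref{Phi}),
\[
\frac1{n!}\sum_{\sigma\in S_n}\cS_\sigma(q)\,\rme^{\rmi q\cdot(\sigma x-y)}
=W_\kappa(q)\,\Phi_\kappa(x;q)\,\bigg[\rme^{-\rmi q\cdot y}\prod_{a<b}\frac{q_a-q_b+\rmi\kappa}{q_a-q_b}\bigg]\;.
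\]
Only the bracket fails to be symmetric in $q$, and its average over permutations is $\Phi_\kappa(y;-q)$. Hence (\ref{TW}) becomes
\begin{equation}
\label{rep}
\langle x|\rme^{-tH_\kappa}|y\rangle=\int_{\R^n}\frac{\rmd q}{(2\pi)^n}\,W_\kappa(q)\,G_\kappa(q)\;,\qquad\kappa<0\;.
\end{equation}
All singularities of the integrand now lie in $W_\kappa$. Cauchy's identity
\begin{equation}
\label{Cauchy}
\det\Big(\frac1{\alpha_j+\beta_k}\Big)_{j,k}=\prod_j\frac1{\alpha_j+\beta_j}\prod_{j<k}\frac{(\alpha_j-\alpha_k)(\beta_j-\beta_k)}{(\alpha_j+\beta_k)(\alpha_k+\beta_j)}
\end{equation}
shows that this weight is a determinant,
\begin{equation}
\label{Wdet}
W_\kappa(q)=(-\kappa)^n\det\Big(\frac1{-\kappa+\rmi(q_a-q_b)}\Big)_{a,b=1,\ldots,n}\;.
\end{equation}


\section{Attractive interaction \texorpdfstring{($\kappa>0$)}{(kappa>0)}}
\label{sec:att}
We use the cluster notation of \cite{PS}. Let $D_{n,M}$ be the set of compositions $\vec n=(n_1,\ldots,n_M)$ of $n$ into $M$ positive parts. A composition divides $\{1,\ldots,n\}$ into consecutive intervals $\Omega_1,\ldots,\Omega_M$ of sizes $n_1,\ldots,n_M$, the \emph{clusters}. For $a\in\Omega_j$, let $r(a)\in\{1,\ldots,n_j\}$ be the position of $a$ in $\Omega_j$. The set $S_n'(\vec n)$ consists of the $\sigma\in S_n$ for which $\sigma^{-1}$ increases on every cluster, and $S_n''(\vec n)$ of those for which $\sigma^{-1}$ decreases on every cluster. A primed product runs only over pairs $a,b$ in different clusters.

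To $w\in\C^M$ we attach the strings $\xi=\xi(w)\in\C^n$,
\begin{equation}
\xi_a(w)=w_j+\rmi\kappa\,(r(a)-1)\;,\qquad a\in\Omega_j\;,
\end{equation}
and we put
\begin{align}
N_{\vec n}&=\frac{\kappa^{n-M}}{n!}\prod_{j=1}^Mn_j!\,(n_j-1)!\;,\\
T_{\vec n}(w)&=\sum_{\sigma\in S_n'(\vec n)}\sum_{\tau\in S_n''(\vec n)}\rme^{\rmi\xi\cdot(\sigma x-\tau y)-t\,\xi\cdot\xi}
\sideset{}{'}\prod_{\substack{\sigma^{-1}(a)>\sigma^{-1}(b)\\ \tau^{-1}(a)<\tau^{-1}(b)}}\cS(\xi_a-\xi_b)\;.
\label{T}
\end{align}
The last product is over ordered pairs $(a,b)$.

\begin{theorem}[Prolhac and Spohn]
\label{thm:1}
Let $\kappa>0$. For each $\vec n\in D_{n,M}$ choose any $\mu\in\R^M$ with $-n_j<\mu_j\leq0$ for all $j$. Then
\begin{equation}
\label{main1}
\langle x|\rme^{-tH_\kappa}|y\rangle=\sum_{M=1}^n\frac1{M!}\sum_{\vec n\in D_{n,M}}N_{\vec n}\int_{\R^M}\frac{\rmd q}{(2\pi)^M}\,T_{\vec n}(q+\rmi\kappa\mu)\;.
\end{equation}
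The singularities of $T_{\vec n}(w)$ are removable, apart from at most simple poles on the hyperplanes $w_j=w_k+\rmi\kappa n_k$, $j\neq k$. Away from these poles, $T_{\vec n}$ is zero whenever $w_j=w_k$ or $w_j+\rmi\kappa n_j=w_k+\rmi\kappa n_k$ for some $j\neq k$.
\end{theorem}

For the second theorem, let
\begin{equation}
\varphi(x;w)=\sum_{\sigma\in S_n'(\vec n)}\rme^{\rmi\xi\cdot\sigma x}
\sideset{}{'}\prod_{\substack{a<b\\ \sigma^{-1}(a)>\sigma^{-1}(b)}}\cS(\xi_a-\xi_b)\;,\qquad\xi=\xi(w)\;.
\end{equation}
The choice $\mu_j^*=-(n_j-1)/2$ centers the strings on the real axis. The normalized Bethe eigenfunctions \cite{Dot,PS} and their energies are, for $q\in\R^M$,
\begin{equation}
\psi_{\vec n}(x;q)=\sqrt{N_{\vec n}}\;\varphi(x;q+\rmi\kappa\mu^*)\;,\qquad
E_{\vec n}(q)=\sum_{j=1}^M\Big(n_jq_j^2-\frac{\kappa^2}{12}(n_j^3-n_j)\Big)\;.
\end{equation}

\begin{theorem}[Prolhac and Spohn]
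\label{thm:2}
If $\kappa>0$, then
\begin{equation}
\label{main2}
\langle x|\rme^{-tH_\kappa}|y\rangle=\sum_{M=1}^n\frac1{M!}\sum_{\vec n\in D_{n,M}}\int_{\R^M}\frac{\rmd q}{(2\pi)^M}\,\psi_{\vec n}(x;q)\,\overline{\psi_{\vec n}(y;q)}\;\rme^{-tE_{\vec n}(q)}\;.
\end{equation}
\end{theorem}

The completeness relation follows by integrating (\ref{main2}) against $\overline{f(x)}f(y)$, with $f$ continuous and compactly supported, and letting $t\downarrow0$. Monotone convergence applies because $E_{\vec n}$ is bounded below.


\section{Analytic continuation in the coupling}
\label{sec:cont}
We first continue (\ref{rep}) with $G_\kappa$ replaced by a function which does not depend on $\kappa$. Call $G:\C^n\to\C$ \emph{admissible} if it is symmetric and entire and if, for every $R$,
\begin{equation}
\label{adm}
|G(\xi)|\leq C_R\,\rme^{-t|\mathrm{Re}\,\xi|^2}\qquad\text{for }|\mathrm{Im}\,\xi|\leq R\;.
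\end{equation}
The weight of a family of strings will be
\begin{equation}
\label{Delta}
\Delta_{\vec n}(w)=\det\Big(\frac1{\kappa n_j-\rmi(w_j-w_k)}\Big)_{j,k=1,\ldots,M}\;.
\end{equation}

\begin{proposition}
\label{prop:strings}
Let $G$ be admissible. The function
\[
I_G(\kappa)=\int_{\R^n}\frac{\rmd q}{(2\pi)^n}\,W_\kappa(q)\,G(q)\;,\qquad\kappa<0\;,
\]
extends to an entire function of $\kappa$. For $\kappa>0$ the extension is
\begin{equation}
\label{strings}
I_G(\kappa)=\sum_{M=1}^n\frac{n!\,\kappa^n}{M!}\sum_{\vec n\in D_{n,M}}\int_{\R^M}\frac{\rmd q}{(2\pi)^M}\,\Delta_{\vec n}(q)\,G(\xi(q))\;.
\end{equation}
\end{proposition}

The next two subsections prove the proposition. The third derives both theorems from it.

\subsection{Continuation of the cycles}
Let $g(u)=(2\pi)^{-n}\int_{\R^n}\rmd q\,G(q)\,\rme^{-\rmi q\cdot u}$. This function is continuous and symmetric. Shifting $q$ by $-\rmi Ru/|u|$ gives $|g(u)|\leq C_R(4\pi t)^{-n/2}\rme^{-R|u|}$ for every $R$, so $g$ decays faster than any exponential. In particular, Fourier inversion extends to
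\begin{equation}
\label{inv}
G(\xi)=\int_{\R^n}\rmd u\,g(u)\,\rme^{\rmi\xi\cdot u}\;,\qquad\xi\in\C^n\;.
\end{equation}

Let $\kappa<0$. We expand the determinant (\ref{Wdet}) over $\omega\in S_n$ and insert
\[
\frac1{-\kappa+\rmi(q_a-q_b)}=\int_0^\infty\rmd s_b\,\rme^{(\kappa-\rmi(q_a-q_b))s_b}\;,\qquad b=\omega(a)\;.
\]
With the notation $(\nabla_\omega s)_a=s_{\omega(a)}-s_a$, one has $\sum_a(q_a-q_{\omega(a)})s_{\omega(a)}=q\cdot\nabla_\omega s$. The integral over $q$ therefore gives $g(\nabla_\omega s)$. If $\omega$ has $c(\omega)$ cycles, fixed points included, its sign is $(-1)^{n-c(\omega)}$. Thus
\begin{equation}
\label{orthant}
I_G(\kappa)=\kappa^n\sum_{\omega\in S_n}\int_{\R^n}\rmd s\,\rme^{\kappa\sum_as_a}\,g(\nabla_\omega s)\prod_\gamma\big(-\chi_\gamma(s)\big)\;,\qquad\kappa<0\;,
\end{equation}
where $\gamma$ runs over the cycles of $\omega$ and $\chi_\gamma(s)=\prod_{a\in\gamma}\one_{\{s_a>0\}}$.

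The vector $\nabla_\omega s$ does not change when a constant is added to all variables of one cycle. We therefore write $s_a=v_a+\theta_\gamma$ for $a\in\gamma$, where $v$ lies in the space $V_\omega$ of vectors with sum zero on every cycle. Lebesgue measure on $V_\omega$ is normalized by $\rmd s=\rmd v\prod_\gamma\rmd\theta_\gamma$. Then $\chi_\gamma=\one_{\{\theta_\gamma>m_\gamma\}}$ with $m_\gamma=-\min_{a\in\gamma}v_a$, and the only other dependence on $\theta_\gamma$ is the factor $\rme^{\kappa|\gamma|\theta_\gamma}$. Now
\begin{equation}
\label{key}
\frac{\rme^{\kappa|\gamma|m_\gamma}}{\kappa|\gamma|}=\int_\R\rmd\theta_\gamma\,\rme^{\kappa|\gamma|\theta_\gamma}\times
\begin{cases}-\chi_\gamma\;,&\kappa<0\;,\\ 1-\chi_\gamma\;,&\kappa>0\;.\end{cases}
\end{equation}
The first case turns (\ref{orthant}) into
\begin{equation}
\label{entire}
I_G(\kappa)=\sum_{\omega\in S_n}\kappa^{n-c(\omega)}\int_{V_\omega}\rmd v\,g(\nabla_\omega v)\prod_\gamma\frac{\rme^{\kappa|\gamma|m_\gamma}}{|\gamma|}\;.
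\end{equation}
Since $\nabla_\omega$ is injective on $V_\omega$ and $0\leq m_\gamma\leq|v|$, the decay of $g$ makes these integrals converge absolutely, locally uniformly in $\kappa\in\C$. Hence (\ref{entire}) is the entire extension. For $\kappa>0$ we insert the second case of (\ref{key}) in (\ref{entire}) and obtain the absolutely convergent expression
\begin{equation}
\label{complement}
I_G(\kappa)=\kappa^n\sum_{\omega\in S_n}\int_{\R^n}\rmd s\,\rme^{\kappa\sum_as_a}\,g(\nabla_\omega s)\prod_\gamma\big(1-\chi_\gamma(s)\big)\;,\qquad\kappa>0\;.
\end{equation}

\subsection{Cutting the cycles into clusters}
By inclusion--exclusion in each cycle,
\begin{equation}
\label{IE}
\prod_\gamma\big(1-\chi_\gamma(s)\big)=\sum_A(-1)^{|A|-c(\omega)}\prod_{a\in A}\one_{\{s_a\leq0\}}\;,
\end{equation}
where $A$ runs over the subsets of $\{1,\ldots,n\}$ which meet every cycle. Each product of indicators on the right is at most the left hand side. So (\ref{complement}) splits into absolutely convergent integrals indexed by $(\omega,A)$.

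Let $M=|A|$. We sum over all enumerations $a_1,\ldots,a_M$ of $A$ and divide by $M!$. Starting from $a_j$, follow $\omega$ until it first returns to $A$, say after $n_j$ steps and at the point $a_{\rho(j)}$. This defines $\vec n\in D_{n,M}$, a permutation $\rho\in S_M$, and a rearrangement
\begin{equation}
\label{list}
a_1,\omega(a_1),\ldots,\omega^{n_1-1}(a_1),\;\ldots,\;a_M,\omega(a_M),\ldots,\omega^{n_M-1}(a_M)
\end{equation}
of $1,\ldots,n$. Conversely, any $\vec n$, any $\rho$ and any rearrangement come from exactly one $(\omega,a_1,\ldots,a_M)$: cut the rearrangement into blocks of lengths $n_j$, and join the end of block $j$ to the start of block $\rho(j)$. Since $\rho$ has as many cycles as $\omega$, the sign in (\ref{IE}) equals $\sign(\rho)$. Since $g$ is symmetric, the $n!$ rearrangements give equal integrals. We may thus take (\ref{list}) to be $1,\ldots,n$, so that the blocks are the clusters and $a_j=\min\Omega_j$. With $\omega$ now determined by $\vec n$ and $\rho$,
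\begin{equation}
\label{sumJ}
I_G(\kappa)=\sum_{M=1}^n\frac{n!\,\kappa^n}{M!}\sum_{\vec n\in D_{n,M}}\sum_{\rho\in S_M}\sign(\rho)\,J_{\vec n,\rho}\;,
\end{equation}
where
\[
J_{\vec n,\rho}=\int_{\R^n}\rmd s\,\rme^{\kappa\sum_as_a}\,g(\nabla_\omega s)\prod_{j=1}^M\one_{\{s_{a_j}\leq0\}}\;.
\]

It remains to undo the Fourier transformation. Put $p_j=s_{a_j}$ and $u=\nabla_\omega s$. For $a\in\Omega_j$, telescoping gives $s_a=p_{\rho(j)}-\sum_{b\in\Omega_j,\,b\geq a}u_b$. Together with $\sum_au_a=0$, this implies
\begin{equation}
\label{tele}
\sum_{a\in\Omega_j}u_a=p_{\rho(j)}-p_j\;,\qquad
\sum_as_a=\sum_jn_jp_{\rho(j)}-\sum_a(r(a)-1)\,u_a\;.
\end{equation}
For $U\in\R^M$, let $h(U)$ be the integral of $g(u)\,\rme^{-\kappa\sum_a(r(a)-1)u_a}$ over the affine space $\{u\,|\,\sum_{a\in\Omega_j}u_a=U_j\text{ for all }j\}$. As coordinates on this space we use the $u_a$ for which $a$ is not last in its cluster. The function $h$ is continuous and integrable, and by (\ref{inv})
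\[
\int_{\R^M}\rmd U\,h(U)\,\rme^{\rmi q\cdot U}=G(\xi(q))\;,
\]
which is integrable over $q\in\R^M$ by (\ref{adm}). At fixed $p$, the passage from the $s_a$, $a\notin A$, to these coordinates is triangular with unit Jacobian. By (\ref{tele}) and Fourier inversion,
\begin{align*}
J_{\vec n,\rho}&=\int_{(-\infty,0]^M}\rmd p\;\rme^{\kappa\sum_jn_jp_{\rho(j)}}\,h(\nabla_\rho p)\\
&=\int_{\R^M}\frac{\rmd q}{(2\pi)^M}\,G(\xi(q))\prod_{j=1}^M\int_{-\infty}^0\rmd p_{\rho(j)}\,\rme^{(\kappa n_j-\rmi(q_j-q_{\rho(j)}))p_{\rho(j)}}\\
&=\int_{\R^M}\frac{\rmd q}{(2\pi)^M}\,G(\xi(q))\prod_{j=1}^M\frac1{\kappa n_j-\rmi(q_j-q_{\rho(j)})}\;.
\end{align*}
The sum over $\rho$ in (\ref{sumJ}) assembles the determinant (\ref{Delta}). This proves Proposition \ref{prop:strings}.\qed

\subsection{Poles and Bethe eigenstates}
Write $G_\kappa=\sum_m\kappa^mG^{(m)}$, a finite sum. By Lemma \ref{lem:Phi} and Cauchy's formula on $|\kappa|=1$, each $G^{(m)}$ is admissible, with constants locally uniform in $x,y$. By (\ref{entire}) and dominated convergence, $K_\kappa(x,y)=\sum_m\kappa^mI_{G^{(m)}}(\kappa)$ is entire in $\kappa$ and jointly continuous in $(\kappa,x,y)$. For continuous, compactly supported $f_1,f_2$, consider the identity
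\[
\langle f_1,\rme^{-tH_\kappa}f_2\rangle_{L^2(\Lambda)}=n!\int_{\Lambda\times\Lambda}\rmd x\,\rmd y\,\overline{f_1(x)}\,K_\kappa(x,y)\,f_2(y)\;.
\]
It holds for $\kappa<0$ by (\ref{rep}). Both sides are entire, the left one by Appendix \ref{app:analytic}. Hence $K_\kappa$ is the propagator for all $\kappa$. For $\kappa>0$, Proposition \ref{prop:strings} then gives
\begin{equation}
\label{master}
\langle x|\rme^{-tH_\kappa}|y\rangle=\sum_{M=1}^n\frac{n!\,\kappa^n}{M!}\sum_{\vec n\in D_{n,M}}\int_{\R^M+\rmi\kappa\mu}\frac{\rmd w}{(2\pi)^M}\,\Delta_{\vec n}(w)\,G_\kappa(\xi(w))
\end{equation}
with $\mu=0$. Throughout the box $-n_j<\mu_j\leq0$, the denominators in (\ref{Delta}) have real part $\kappa(n_j+\mu_j-\mu_k)>0$. By Cauchy's theorem and (\ref{adm}), each integral in (\ref{master}) is independent of $\mu$ in this box.

Both theorems are rewritings of (\ref{master}). The evaluation of $\Phi_\kappa$ on strings needed for this is standard, compare \cite{Dot,PS}, and goes as follows. Let $\xi=\xi(w)$, where the $w_j$ have distinct real parts. If $a$ and $a+1$ lie in the same cluster, then $\xi_a-\xi_{a+1}=-\rmi\kappa$, and the corresponding factor in (\ref{Phi}) vanishes unless $\sigma^{-1}(a)<\sigma^{-1}(a+1)$. So only $\sigma\in S_n'(\vec n)$ contribute. For these, the pairs inside $\Omega_j$ give the factor
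\[
\prod_{1\leq r<r'\leq n_j}\frac{r'-r+1}{r'-r}=n_j!\;.
\]
In the same way only $\tau\in S_n''(\vec n)$ contribute to $\Phi_\kappa(y;-\xi)$, again with factors $n_j!$. Therefore
\begin{equation}
\label{onstrings}
\Phi_\kappa(x;\xi)=\frac{\prod_jn_j!}{n!}\,B_-\,\varphi(x;w)\;,\qquad
\Phi_\kappa(y;-\xi)=\frac{\prod_jn_j!}{n!}\,B_+\,\widetilde\varphi(y;w)\;,
\end{equation}
where
\[
B_\pm=\sideset{}{'}\prod_{a<b}\frac{\xi_a-\xi_b\pm\rmi\kappa}{\xi_a-\xi_b}\;,\qquad
\widetilde\varphi(y;w)=\sum_{\tau\in S_n''(\vec n)}\rme^{-\rmi\xi\cdot\tau y}
\sideset{}{'}\prod_{\substack{a<b\\ \tau^{-1}(a)>\tau^{-1}(b)}}\cS(\xi_b-\xi_a)\;.
\]
Since $\cS(k)\cS(-k)=1$, a pair inverted by both $\sigma^{-1}$ and $\tau^{-1}$ drops out of $\varphi\,\widetilde\varphi$. The remaining factors are those of (\ref{T}), so
\begin{equation}
\label{Tfactor}
T_{\vec n}(w)=\varphi(x;w)\,\widetilde\varphi(y;w)\,\rme^{-t\,\xi\cdot\xi}\;.
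\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $j<k$ write $w_j-w_k=\rmi\kappa d_{jk}$. Cauchy's identity (\ref{Cauchy}) with $\alpha_j=\kappa n_j-\rmi w_j$ and $\beta_k=\rmi w_k$ gives
\begin{equation}
\label{Deltaprod}
\Delta_{\vec n}(w)=\prod_{j=1}^M\frac1{\kappa n_j}\prod_{j<k}\frac{d_{jk}\,(d_{jk}+n_j-n_k)}{(d_{jk}+n_j)(d_{jk}-n_k)}\;.
\end{equation}
With $d=d_{jk}$, the clusters $j<k$ contribute to $B_+B_-$ the telescoping product
\begin{align*}
\prod_{r'=1}^{n_k}\prod_{r=1}^{n_j}\frac{(d+r-r'+1)(d+r-r'-1)}{(d+r-r')^2}
&=\prod_{r'=1}^{n_k}\frac{(d+n_j+1-r')(d-r')}{(d+n_j-r')(d+1-r')}\\
&=\frac{(d+n_j)(d-n_k)}{(d+n_j-n_k)\,d}\;.
\end{align*}
Thus $\Delta_{\vec n}B_+B_-=\prod_j(\kappa n_j)^{-1}$. Combined with (\ref{onstrings}) and (\ref{Tfactor}), this yields the identity of meromorphic functions
\begin{equation}
\label{match}
N_{\vec n}\,T_{\vec n}(w)=n!\,\kappa^n\,\Delta_{\vec n}(w)\,G_\kappa(\xi(w))\;.
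\end{equation}
So (\ref{master}) is (\ref{main1}). As $G_\kappa$ is entire, the assertions on poles and zeros can be read off from (\ref{Deltaprod}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $\mu=\mu^*$ in Theorem \ref{thm:1} and let $w=q+\rmi\kappa\mu^*$. Up to a null set, the $q_j$ are distinct. For $a\in\Omega_j$ one has $\xi_a=q_j+\rmi\kappa(r(a)-(n_j+1)/2)$, and summing the squares gives $\xi\cdot\xi=E_{\vec n}(q)$. Complex conjugation permutes the $\xi_a$ within each cluster. Hence $B_+=\overline{B_-}\neq0$ and, by the symmetry of $\Phi_\kappa$,
\[
\Phi_\kappa(y;-\xi)=\Phi_\kappa(y;-\overline\xi)=\overline{\Phi_\kappa(y;\xi)}\;.
\]
By (\ref{onstrings}), $\widetilde\varphi(y;w)=\overline{\varphi(y;w)}$. Inserting (\ref{Tfactor}) in (\ref{main1}) now gives (\ref{main2}).
\end{proof}


\section{The case \texorpdfstring{$x=y=0$}{x=y=0}}
\label{sec:zero}
The function $\Phi_\kappa(0;\xi)$ is rational and entire, hence a polynomial in $\xi$. It is bounded on $\R^n$ by Lemma \ref{lem:Phi}, hence constant. Sending all differences $\xi_a-\xi_b$ to infinity shows that the constant is $1$. Therefore (\ref{master}) with $\mu=\mu^*$ is already the formula used in replica computations, see \cite[Section 5]{PS}:
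\begin{equation}
\langle0|\rme^{-tH_\kappa}|0\rangle=\sum_{M=1}^n\frac{n!\,\kappa^n}{M!}\sum_{\vec n\in D_{n,M}}\int_{\R^M}\frac{\rmd q}{(2\pi)^M}\,
\det\bigg(\frac{\rme^{-tn_jq_j^2+t\kappa^2(n_j^3-n_j)/12}}{\frac\kappa2(n_j+n_k)-\rmi(q_j-q_k)}\bigg)_{j,k}\;.
\end{equation}


\section{Conclusions}
The passage from repulsion to attraction is the replacement of $-\chi_\gamma$ in (\ref{orthant}) by $1-\chi_\gamma$ in (\ref{complement}). This accounts for two facts which otherwise come out of a residue computation. Only strings occur because cutting a cycle leaves only arcs. Their weight is a determinant because the arcs are joined by an arbitrary permutation, whose sign is the sign of inclusion--exclusion. The Bethe wave functions take no part in this step beyond being symmetric, entire and bounded on tubes.

The method depends on the determinantal form (\ref{Wdet}) of the repulsive weight. We make no claim about the other root systems treated in \cite{HO}.


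\appendix
\section{Analyticity of the semigroup in the coupling}
\label{app:analytic}
We use the following theorem of Kato \cite[Theorems VII-4.2 and IX-2.6]{Kato}, see also \cite{VV}. Let $\mathcal E_\kappa$, $\kappa\in\C$, be closed sectorial forms on a Hilbert space with a common dense domain, and suppose that $\kappa\mapsto\mathcal E_\kappa[f]$ is entire for each $f$ in this domain. If $H_\kappa$ are the associated operators, then $\kappa\mapsto\langle f_1,\rme^{-tH_\kappa}f_2\rangle$ is entire for all $t>0$ and all vectors $f_1,f_2$.

\begin{proposition}
For the $\delta$-Bose gas, $\kappa\mapsto\langle f_1,\rme^{-tH_\kappa}f_2\rangle$ is entire for all $f_1,f_2\in L^2(\Lambda)$.
\end{proposition}
\begin{proof}
Condition (\ref{bc}) says that the outward normal derivative of $f$ is $\kappa f/\sqrt2$. So $H_\kappa$ is the operator associated with the form
\[
\mathcal E_\kappa[f]=\int_\Lambda|\nabla f|^2-\frac\kappa{\sqrt2}\int_{\partial\Lambda}|f|^2
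\]
on the Sobolev space $H^1(\Lambda^\circ)$, where $\Lambda^\circ$ is the interior of $\Lambda$. Let $e_1,\ldots,e_n$ be the standard basis. The rays leaving the face $x_j=x_{j+1}$ in the direction $e_{j+1}+\ldots+e_n$ sweep out $\Lambda$. Integrating the derivative of $|f|^2$ along them, and summing over $j$, gives
\[
\int_{\partial\Lambda}|f|^2\leq C\,\|f\|\,\|\nabla f\|\leq\varepsilon\|\nabla f\|^2+C_\varepsilon\|f\|^2
\]
for every $\varepsilon>0$. Hence $\mathcal E_\kappa$ is closed and sectorial for every $\kappa\in\C$. It is affine in $\kappa$, so Kato's theorem applies.
\end{proof}


\section{Proof of the repulsive formula}
\label{app:TW}
The following verification of (\ref{TW}) is a position space version of the known arguments, compare \cite{Gau,HO,TW}. Let $\kappa<0$, $f\in C_c^\infty(\Lambda^\circ)$, $\hat f(q)=\int\rmd y\,f(y)\,\rme^{-\rmi q\cdot y}$, and
\[
F_t(x)=\sum_{\sigma\in S_n}\int_{\R^n}\frac{\rmd q}{(2\pi)^n}\,\cS_\sigma(q)\,\rme^{\rmi q\cdot\sigma x-t\,q\cdot q}\,\hat f(q)\;,\qquad t\geq0\;.
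\]
We have to show that $F_t=\rme^{-tH_\kappa}f$ on $\Lambda$.

The function $\cS_\sigma$ and all its derivatives are bounded. So $F_t$ is a Schwartz function, depends smoothly on $t\geq0$, and solves the heat equation. To check (\ref{bc}), pair each $\sigma$ such that $\sigma(j)<\sigma(j+1)$ with $\sigma'=\sigma\circ(j\;\,j+1)$. Then $\cS_{\sigma'}=\cS(k)\,\cS_\sigma$ with $k=q_{\sigma(j)}-q_{\sigma(j+1)}$. On the face $x_j=x_{j+1}$ the pair contributes a multiple of $(\kappa-\rmi k)+\cS(k)(\kappa+\rmi k)=0$. By Green's formula $F_t$ lies in the domain of $H_\kappa$, and therefore $F_t=\rme^{-tH_\kappa}F_0$ on $\Lambda$.

It remains to identify $F_0$. Since $\cS(k)=1+2\kappa\int_0^\infty\rmd s\,\rme^{(\kappa+\rmi k)s}$, one has $\cS_\sigma(q)=\int\nu_\sigma(\rmd v)\,\rme^{\rmi q\cdot v}$ for a finite signed measure $\nu_\sigma$. This measure is carried by the nonnegative combinations of the vectors $e_a-e_b$ with $a<b$ and $\sigma^{-1}(a)>\sigma^{-1}(b)$. Thus
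\[
F_0(x)=\sum_{\sigma\in S_n}\int\nu_\sigma(\rmd v)\,f(\sigma x+v)\;.
\]
Let $x\in\Lambda^\circ$, let $v$ be such a combination, and suppose that $y=\sigma x+v\in\Lambda$. Then $v\cdot y\leq0\leq v\cdot\sigma x$, so $|v|^2=v\cdot(y-\sigma x)\leq0$. Hence $v=0$ and $\sigma x\in\Lambda$, which forces $\sigma=\mathrm{id}$. Since $\nu_{\mathrm{id}}$ is the unit mass at $0$, we conclude that $F_0=f$ on $\Lambda^\circ$.\qed


\begin{thebibliography}{99}

\bibitem{LL} E.~H. Lieb and W. Liniger, Exact analysis of an interacting Bose gas. I, \emph{Phys. Rev.} \textbf{130} (1963) 1605.

\bibitem{McG} J.~B. McGuire, Study of exactly soluble one-dimensional $N$-body problems, \emph{J. Math. Phys.} \textbf{5} (1964) 622.

\bibitem{Kar} M. Kardar, Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities, \emph{Nucl. Phys. B} \textbf{290} (1987) 582.

\bibitem{CLR} P. Calabrese, P. Le Doussal and A. Rosso, Free-energy distribution of the directed polymer at high temperature, \emph{Europhys. Lett.} \textbf{90} (2010) 20002.

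\bibitem{Dot} V. Dotsenko, Replica Bethe ansatz derivation of the Tracy--Widom distribution of the free energy fluctuations in one-dimensional directed polymers, \emph{J. Stat. Mech.} (2010) P07010.

\bibitem{PS} S. Prolhac and H. Spohn, The propagator of the attractive delta-Bose gas in one dimension, \emph{J. Math. Phys.} \textbf{52} (2011) 122106, arXiv:1109.3404.

\bibitem{TW} C.~A. Tracy and H. Widom, The dynamics of the one-dimensional delta-function Bose gas, \emph{J. Phys. A} \textbf{41} (2008) 485204.

\bibitem{Ox} S. Oxford, \emph{The Hamiltonian of the quantized nonlinear Schr\"odinger equation}, Ph.D. thesis, UCLA, 1979.

\bibitem{HO} G.~J. Heckman and E.~M. Opdam, Yang's system of particles and Hecke algebras, \emph{Ann. of Math.} \textbf{145} (1997) 139.

\bibitem{BC} A. Borodin and I. Corwin, Macdonald processes, \emph{Probab. Theory Related Fields} \textbf{158} (2014) 225, arXiv:1111.4408.

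\bibitem{BCPS} A. Borodin, I. Corwin, L. Petrov and T. Sasamoto, Spectral theory for the $q$-Boson particle system, \emph{Compos. Math.} \textbf{151} (2015) 1, arXiv:1308.3475.

\bibitem{BBC} A. Borodin, A. Bufetov and I. Corwin, Directed random polymers via nested contour integrals, \emph{Ann. Physics} \textbf{368} (2016) 191, arXiv:1511.07324.

\bibitem{KO} D. Kazhdan and A. Okounkov, On the unramified Eisenstein spectrum, arXiv:2203.03486.

\bibitem{MNS} G. Moore, N. Nekrasov and S. Shatashvili, D-particle bound states and generalized instantons, \emph{Commun. Math. Phys.} \textbf{209} (2000) 77.

\bibitem{MY} C. Meneghelli and G. Yang, Mayer-cluster expansion of instanton partition functions and thermodynamic Bethe ansatz, arXiv:1312.4537.

\bibitem{Bou} J.-E. Bourgine, Confinement and Mayer cluster expansions, arXiv:1402.1626.

\bibitem{Kac} M. Kac, Toeplitz matrices, translation kernels and a related problem in probability theory, \emph{Duke Math. J.} \textbf{21} (1954) 501.

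\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{VV} H. Vogt and J. Voigt, Holomorphic families of forms, operators and $C_0$-semigroups, arXiv:1707.00923.

\bibitem{Gau} M. Gaudin, Bose gas in one dimension. I. The closure property of the scattering wavefunctions, \emph{J. Math. Phys.} \textbf{12} (1971) 1674.

\end{thebibliography}

\end{document}
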